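\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\begin{document}
\title{Global uniqueness in passive helioseismology\\ with unknown sources and one observation height}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We study the recovery of the three-dimensional sound speed, density, attenuation and flow in the Sun from cross correlations of randomly excited acoustic waves, in the scalar model with an isothermal atmosphere. We prove that all four are determined by observations on an arbitrarily small patch at one height, in an arbitrarily narrow frequency band. No symmetry, smallness or equipartition is assumed. The sources may be correlated in space, and their covariance is unknown: it need only be non-degenerate and, up to a scalar factor, analytic in frequency. The data may also contain an unknown position-dependent gain. The proof rests on the divergence of Stirling's series, which governs the wave field at the acoustic cutoff frequency. Uniqueness fails for finitely many frequencies, and it fails for a homogeneous atmosphere.
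\end{quote}

\section{Introduction}
\subsection{Solar oscillations and their observation}

Local helioseismology tries to image the solar interior from cross correlations of the waves that convection excites below the surface \cite{Duvall}. We use the scalar model of \cite{Gizon}. After the usual change of unknown, the wave field $\psi$ at frequency $\omega\in\R_+=(0,\infty)$ satisfies
\begin{equation}\label{eq:wave}
\begin{gathered}
L_\omega\psi=-\Delta\psi-i\omega\bigl(a\cdot\nabla\psi+\nabla\cdot(a\psi)\bigr)+v_\omega\psi=f_\omega\quad\text{in }\R^3,\\
a=\frac{u}{c^2},\qquad v_\omega=\rho^{1/2}\Delta\rho^{-1/2}-\frac{\omega^2+2i\omega\gamma}{c^2}.
\end{gathered}
\end{equation}
Here $f_\omega$ is a random source, and the medium $q=(c,\rho,\gamma,u)$ consists of the sound speed, density, attenuation and flow velocity. We assume that
\begin{equation}\label{eq:spaces}
\begin{gathered}
c,\,c^{-1}\in L^\infty(\R^3),\quad c>0,\qquad \rho\in W^{2,\infty}(\R^3),\quad\rho>0,\\
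u\in L^\infty(\R^3,\R^3),\qquad\nabla\cdot(\rho u)=0,\qquad\nabla\cdot a\in L^\infty(\R^3).
\end{gathered}
\end{equation}
The last condition is automatic if $u=0$ or if $c$ is Lipschitz. The attenuation may depend on frequency:
\begin{equation}\label{eq:gamma}
\begin{gathered}
\omega\mapsto\gamma(\cdot,\omega)\in L^\infty(\R^3)\text{ is real-analytic on }\R_+,\\
\gamma\ge0,\text{ and each }\gamma(\cdot,\omega)\text{ is positive a.e.\ on some ball}.
\end{gathered}
\end{equation}
Write $B_r=\{|x|<r\}$. Outside a ball $B_{R_a}$ there are no sources, and the medium is the isothermal atmosphere of \cite{Fournier,AHN}, with known positive constants $c_0,\rho_0,H$:
\begin{equation}\label{eq:atm}
c=c_0,\qquad\rho=\rho_0e^{-(|x|-R_a)/H},\qquad\gamma=0,\qquad u=0\qquad\text{for }|x|\ge R_a.
\end{equation}
A medium satisfying \eqref{eq:spaces}--\eqref{eq:atm} is called \emph{admissible}. In the atmosphere $L_\omega$ is a Coulomb operator,
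\begin{equation}\label{eq:coulomb}
L_\omega=-\Delta+\frac{\alpha}{|x|}-\lambda,\qquad\alpha=\frac1H,\qquad\lambda=\frac{\omega^2-\omega_c^2}{c_0^2},\qquad\omega_c=\frac{c_0}{2H}.
\end{equation}
Waves are trapped below the acoustic cutoff frequency $\omega_c$ and can escape above it.

Real observations cover only part of the surface, usually at one height. The statistics of the sources are not known, so the equipartition hypothesis, under which the correlations are proportional to the imaginary part of the Green's function, cannot be taken for granted. Granulation adds a background to the signal. There are also systematic phase shifts that depend on the position on the disk and on frequency, and that mimic flows; this is the center-to-limb effect \cite{Zhao,ChenZhao}. We ask whether such data can determine the interior at all.

\subsection{Earlier uniqueness results}

Our starting point is the theorem of Agaltsov, Hohage and Novikov \cite{AHN}. It recovers spherically symmetric $c,\rho,\gamma$, without flow, from the imaginary part of the Green's function at two heights and two frequencies above the cutoff. For a homogeneous exterior, data of this type give local uniqueness on one closed surface \cite{AHN18} and global uniqueness on a piece of a plane \cite{Novikov25}. All these results presuppose equipartition.

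The closest later result is due to M\"uller and Hohage \cite{MH}; see also \cite{Mueller}. They recover a complex potential without symmetry, at one frequency, in the presence of uncorrelated interior sources of unknown strength. They need data on two closed surfaces, and additional sources outside the inner surface whose covariance is known and non-degenerate. They also give an example of non-uniqueness for one surface at one frequency. In other settings, a Riemannian metric is recovered in \cite{HLOS} from waves driven by white noise, and a sound-soft obstacle is recovered in \cite{HL} from waves driven by an unknown correlated source.

We show that one patch at one height suffices, with no known source anywhere. The price is that infinitely many frequencies are used, and we prove that this cannot be avoided. Section~\ref{sec:main} contains the statements, Section~\ref{sec:proof} the uniqueness proofs, and Section~\ref{sec:non} the counterexamples.

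\section{Main results}\label{sec:main}
\subsection{Sources and correlation data}

Fix $R>R_a$. Let $\Sigma=\partial B_R$, and let $\Sigma_0\subset\Sigma$ be non-empty and relatively open. Pairings $\langle\cdot,\cdot\rangle$ are antilinear in the second argument, and $\cF$ denotes the antidual of $H^1(B_{R_a})$.

For $f\in\cF$ the equation $L_\omega\psi=f$ has a unique \emph{radiation solution}. This means that for $|x|>R_a$ the spherical harmonic coefficients of $|x|\psi$ are multiples of the outgoing Coulomb functions if $\omega>\omega_c$, and decay if $\omega\le\omega_c$. For $x\in\Sigma$ one has $\psi(x)=\langle f,w_x\rangle$, where $w_x=\overline{G_\omega(x,\cdot)}\in H^1(B_{R_a})$ and $G_\omega$ is the radiation Green's function. These facts are proved in Section~\ref{sec:green}.

The source is a centered generalized random field with covariance
\[
\mathbb E\bigl(\overline{\langle f_\omega,w\rangle}\,\langle f_\omega,w'\rangle\bigr)=\Pi(\omega)\,Q_\omega(w,w'),\qquad w,w'\in H^1(B_{R_a}).
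\]
The factor $\Pi$ is an arbitrary positive function. We call $Q$ \emph{admissible} if
\begin{enumerate}
\item[(S1)] $Q_\omega$ is a bounded non-negative sesquilinear form on $H^1(B_{R_a})$ that is real-analytic in $\omega\in\R_+$;
\item[(S2)] $Q_\omega(w,w)>0$ whenever $\omega>0$ and $w\in H^1(B_{R_a})$ is a non-zero solution of $L_\omega^*w=0$ in $B_{R_a}$.
\end{enumerate}
The cross correlations of the field on $\Sigma$ are then
\[
\mathbb E\bigl(\psi(x)\overline{\psi(y)}\bigr)=\Pi(\omega)\,C_\omega(x,y),\qquad C_\omega(x,y)=Q_\omega(w_y,w_x).
\]

\begin{remark}\label{rem:sources}
The analyticity in (S1) holds for every stationary source whose correlations decay exponentially in the time lag. It is no restriction at all in the common separable model, where $Q_\omega$ does not depend on $\omega$.

By unique continuation, (S2) holds for uncorrelated sources,
\begin{equation}\label{eq:uncorr}
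Q_\omega(w,w')=\int_{B_{R_a}}S(x,\omega)\,w\,\overline{w'}\,dx,\qquad 0\le S(\cdot,\omega)\in L^\infty(B_{R_a}),
\end{equation}
as soon as $S(\cdot,\omega)$ is positive on some ball. It also holds for covariance kernels $\sigma(x)k(x-y)\sigma(y)$, where $\sigma$ is real, bounded and non-zero on a ball, and $k\ne0$ is integrable with $\widehat k\ge0$. Indeed, $Q(w,w)=0$ then forces the entire function $\widehat{\sigma w}$ to vanish on an open subset of $\R^3$. Adding further independent sources preserves (S2).
\end{remark}

The data are
\begin{equation}\label{eq:data}
M(x,y,\omega)=\Pi(\omega)\,g(x,\omega)\,C_\omega(x,y)\,\overline{g(y,\omega)}+N(x,y,\omega),\qquad x,y\in\Sigma_0.
\end{equation}
The complex gain $g$ describes systematic errors of amplitude and phase, and $N$ is the covariance of an independent background. We assume that $g$ never vanishes, and that $g$ and $N$ are real-analytic in $\omega\in\R_+$ for fixed $x,y$. No regularity in $x,y$ is required. Ideal observations correspond to $g=1$, $N=0$. A \emph{model} is a collection $(q,Q,\Pi,g,N)$ with all the properties above.

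\subsection{Uniqueness results}

Throughout, $\Omega$ is an infinite subset of a compact subinterval of $\R_+$, for example an arbitrarily short interval.

\begin{theorem}\label{thm:main}
Let $(q_j,Q_j,\Pi_j,g_j,N_j)$, $j=1,2$, be two models whose data \eqref{eq:data} coincide on $\Sigma_0\times\Sigma_0\times\Omega$. Suppose that either
\begin{enumerate}
\item[(A)] $N_1=N_2$, or
\item[(B)] $\Pi_1=\Pi_2=1$ and $\Omega\subset(\omega_c,\infty)$.
\end{enumerate}
Then
\[
c_1=c_2,\qquad\rho_1=\rho_2,\qquad\gamma_1=\gamma_2,\qquad u_1=u_2\qquad\text{a.e.}
\]
Moreover, $N_1=N_2$, and $g_1(x,\omega)/g_2(x,\omega)$ does not depend on $x$.
\end{theorem}

In case (A) the spectrum $\Pi$ is arbitrary and unknown, and the band may lie below the cutoff, where the five-minute oscillations are observed. In case (B) the background is unknown. An unknown real-analytic spectrum is allowed in that case too, since it can be absorbed into $Q$.

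The proof runs as follows. In Section~\ref{sec:radial} we show that the radiation condition depends analytically on $\omega$, except through one scalar function $h(\omega)$ that is common to all angular degrees. In Section~\ref{sec:green} we replace $h$ by a free parameter and write $C_\omega=\cC(\omega,h,\overline h)$ with $\cC$ holomorphic. The Taylor series of $h$ at $\omega_c$ is Stirling's divergent series. We deduce in Section~\ref{sec:free} that equality of the data persists when $h$ is varied at \emph{fixed} $\omega$. In effect, the same interior and the same sources are observed under a family of different known boundary conditions. In Section~\ref{sec:elim} we use this family to eliminate the sources, and in Section~\ref{sec:dtn} we eliminate the gain and obtain the Dirichlet-to-Neumann map. Section~\ref{sec:end} concludes with the theorem of Krupchyk and Uhlmann \cite{KU} and conservation of mass.

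Varying the surroundings physically is a known remedy for unknown sources. It underlies the multi-load measurement of a source impedance in acoustics, and it is used for an inverse source problem in \cite{HKZ}. Here the variation is already contained in the passive data.

\begin{corollary}\label{cor:source}
Suppose in Theorem~\ref{thm:main} that $Q_1,Q_2$ have the form \eqref{eq:uncorr} with strengths $S_1,S_2$. Then for $x_0\in\Sigma_0$ and $\omega\in\Omega$,
\[
\Pi_1(\omega)|g_1(x_0,\omega)|^2S_1(\cdot,\omega)=\Pi_2(\omega)|g_2(x_0,\omega)|^2S_2(\cdot,\omega)\quad\text{a.e.}
\]
\end{corollary}

Thus the source strength is determined up to the obvious normalization. The method also covers the equipartition data of \cite{AHN}, which above the cutoff include noise arriving from infinity. Put $\Im G_\omega(x,y)=\frac1{2i}\bigl(G_\omega(x,y)-\overline{G_\omega(y,x)}\bigr)$. For $u=0$ this is the usual imaginary part.

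\begin{corollary}\label{cor:imG}
Let $q_1,q_2$ be admissible media and let $\Pi_1,\Pi_2$ be positive functions. If $\Pi_1(\omega)\Im G_{1,\omega}=\Pi_2(\omega)\Im G_{2,\omega}$ on $\Sigma_0\times\Sigma_0$ for all $\omega\in\Omega$, then $q_1=q_2$.
\end{corollary}

Our last result shows that Theorem~\ref{thm:main} needs infinitely many frequencies, analyticity at the cutoff, and the stratification of the atmosphere.

\begin{proposition}\label{prop:sharp}
Let $q_1,q_2$ be any two admissible media. There are bounded non-negative forms $Q_{1,\omega},Q_{2,\omega}$ satisfying \textup{(S2)} such that $C_{1,\omega}=C_{2,\omega}$ on $\Sigma\times\Sigma$
\begin{enumerate}
\item[(i)] for all $\omega$ in a prescribed finite set, with $Q_1,Q_2$ satisfying \textup{(S1)};
\item[(ii)] for all $\omega>0$, with $Q_1,Q_2$ smooth on $\R_+$ and real-analytic on $\R_+\setminus\{\omega_c\}$;
\item[(iii)] for all $\omega>0$, with $Q_1,Q_2$ satisfying \textup{(S1)}, if \eqref{eq:atm} is taken with $H=\infty$.
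\end{enumerate}
\end{proposition}

\section{Proof of the main results}\label{sec:proof}

We write $Y_\ell^m$ for orthonormal spherical harmonics, $P_\ell$ for the projection onto degree $\ell$ in $L^2(\Sigma)$, and $[y_1,y_2]=y_1y_2'-y_1'y_2$ for the Wronskian. The letter $K$ denotes various constants.

\subsection{Radial solutions near the cutoff}\label{sec:radial}

We first isolate the singularity at $\omega_c$ of the outgoing solution of
\begin{equation}\label{eq:radial}
-y''+\Bigl(\frac{\ell(\ell+1)}{r^2}+\frac\alpha r\Bigr)y=\lambda y.
\end{equation}
Let $\lambda=-\kappa^2$ with $\Re\kappa\ge0$, $\kappa\ne0$, and put $\nu=\alpha/(2\kappa)$. For $\Re r>0$, two solutions are given in terms of Kummer's functions $\mathsf M,\mathsf U$ by
\begin{align*}
\varphi_\ell(r)&=r^{\ell+1}e^{-\kappa r}\,\mathsf M(\ell+1+\nu,2\ell+2,2\kappa r),\\
\varphi^+_\ell(r)&=\frac{\Gamma(\ell+1+\nu)(2\kappa)^{2\ell+1}}{(2\ell)!}\,r^{\ell+1}e^{-\kappa r}\,\mathsf U(\ell+1+\nu,2\ell+2,2\kappa r).
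\end{align*}
They behave like $r^{\ell+1}$ and $r^{-\ell}$ at zero, and $[\varphi_\ell^+,\varphi_\ell]=2\ell+1$. The radiation condition selects $\varphi_\ell^+$, with $\kappa=\sqrt{-\lambda}$ for $\omega<\omega_c$ and $\kappa=-i\sqrt\lambda$ for $\omega>\omega_c$. With $\digamma=\Gamma'/\Gamma$, set
\begin{equation}\label{eq:h}
h=\digamma(\nu)+\frac1{2\nu}-\ln\nu,\qquad p_\ell(\lambda)=\frac{\alpha\prod_{j=1}^\ell(\alpha^2+4j^2\lambda)}{(2\ell)!\,(2\ell+1)!}.
\end{equation}
The decomposition in the next lemma is classical in the effective range theory of charged particles; see \cite{Bethe,Gaspard}. We give a proof because we need uniformity in $\ell$.

\begin{lemma}\label{lem:radial}
One has $\varphi_\ell^+=\theta_\ell+h\,p_\ell\,\varphi_\ell$, where:
\begin{enumerate}
\item[(i)] $\theta_\ell(r)$ and $\varphi_\ell(r)$ are entire functions of $\lambda$, real for $\lambda\in\R$ and $r>0$, and $[\theta_\ell,\varphi_\ell]=2\ell+1$;
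\item[(ii)] for $\lambda=0$ the solution $\theta_\ell$ is positive on $\R_+$ and decays at infinity;
\item[(iii)] as $\ell\to\infty$, locally uniformly in $\lambda\in\C$ and $\Re r>0$,
\[
r^\ell\theta_\ell(r)\to1,\qquad r^{-\ell-1}\varphi_\ell(r)=O(1),\qquad|p_\ell|\le K^{\ell+1}(\ell!)^{-2}.
\]
\end{enumerate}
Furthermore, $\Im h>0$ for $\omega>\omega_c$.
\end{lemma}

\begin{proof}
We have $\varphi_\ell=r^{\ell+1}\sum_jb_jr^j$ with $b_{-1}=0$, $b_0=1$ and $j(j+2\ell+1)b_j=\alpha b_{j-1}-\lambda b_{j-2}$. This gives the claims about $\varphi_\ell$. The bound on $p_\ell$ follows from $(2\ell)!\ge(\ell!)^2$.

Define $\theta_\ell=\varphi_\ell^+-hp_\ell\varphi_\ell$ and put $n=2\ell+1$. The logarithmic series for $\mathsf U$ \cite[(13.2.9)]{NIST} gives
\begin{multline*}
\frac{e^{\kappa r}\theta_\ell(r)}{r^{\ell+1}}=\sum_{j=1}^n\frac{(j-1)!\,(j-\ell-\nu)_{n-j}(2\kappa)^{n-j}}{(2\ell)!\,(n-j)!}\,r^{-j}\\
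+p_\ell\sum_{j\ge0}\frac{(\ell+1+\nu)_j(2\kappa r)^j}{(n+1)_j\,j!}\Bigl(\ln(\alpha r)-\frac\kappa\alpha+\sum_{m=0}^{\ell+j}\frac{2\kappa}{\alpha+2m\kappa}-\digamma(j+1)-\digamma(n+j+1)\Bigr),
\end{multline*}
where $(\cdot)_j$ is the Pochhammer symbol. The product $p_\ell(\ell+1+\nu)_j(2\kappa)^j$ is a constant multiple of $\prod_{m=-\ell}^{\ell+j}(\alpha+2m\kappa)$, so every term is a polynomial in $\kappa$. The series converges locally uniformly. Hence $\theta_\ell(r)$ is entire in $\kappa$, and it is real for $\kappa,r>0$.

Now let $\kappa=-ik$ with $k>0$, so that $\nu=i\eta$ with $\eta=\alpha/(2k)$. On $\R_+$ the solution $\Im\varphi_\ell^+$ has zero Wronskian with $\varphi_\ell$. Thus $\Im\varphi_\ell^+=\beta\varphi_\ell$ for some $\beta\in\R$, and $[\overline{\varphi_\ell^+},\varphi_\ell^+]=2i(2\ell+1)\beta$. Evaluating this Wronskian as $r\to\infty$ with \cite[(13.7.3)]{NIST}, we find
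\[
\beta=\frac{k(2k)^{2\ell}e^{-\pi\eta}\,|\Gamma(\ell+1+i\eta)|^2}{(2\ell)!\,(2\ell+1)!}=\frac{\pi\,p_\ell}{e^{2\pi\eta}-1}.
\]
Here we used $|\Gamma(1+i\eta)|^2=\pi\eta/\sinh\pi\eta$. On the other hand, $\Im\digamma(i\eta)=\frac1{2\eta}+\frac\pi2\coth\pi\eta$, so $\Im h=\pi/(e^{2\pi\eta}-1)>0$. It follows that $\theta_\ell(r)$ is also real for $\kappa\in-i\R_+$. It is therefore even in $\kappa$, which proves (i).

The integral representation \cite[(13.4.4)]{NIST}, rescaled and continued analytically, reads
\begin{equation}\label{eq:integral}
r^\ell\varphi_\ell^+(r)=e^{-\kappa r}\int_0^\infty\Bigl(1+\frac{2\kappa r}{\sigma}\Bigr)^{\ell-\nu}dm_\ell(\sigma),\qquad dm_\ell=\frac{\sigma^{2\ell}e^{-\sigma}}{(2\ell)!}\,d\sigma.
\end{equation}
As $\kappa\downarrow0$ we have $h\to0$. Hence $r^\ell\theta_\ell(r)=\int e^{-\alpha r/\sigma}dm_\ell$ for $\lambda=0$, which proves (ii).

Finally, let $\kappa$ and $r$ range over compact subsets of $\{\Re\kappa\ge0\}\setminus\{0\}$ and $\{\Re r>0\}$. For $\ell\ge\Re\nu$ the squared norm of the integrand of \eqref{eq:integral} in $L^2(m_\ell)$ is at most
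\[
e^{2\pi|\nu|}\int_0^\infty\Bigl(1+\frac{|2\kappa r|}\sigma\Bigr)^{2\ell}dm_\ell=e^{2\pi|\nu|}\sum_{j=0}^{2\ell}\frac{|2\kappa r|^j}{j!}\le K.
\]
The probability measure $m_\ell$ gives mass $1-o(1)$ to the set $|\sigma-2\ell|\le\ell^{2/3}$, and on this set the integrand tends uniformly to $e^{\kappa r}$. So $r^\ell\varphi_\ell^+\to1$ uniformly. Consequently $r^\ell\theta_\ell\to1$ uniformly on each circle $|\lambda|=\mathrm{const}>0$, and inside it by the maximum principle.
\end{proof}

From now on we regard $h$ as a function of $\omega>0$, with $h(\omega_c)=0$. It is real-analytic on $\R_+\setminus\{\omega_c\}$.

\subsection{Green's operators with a free parameter}\label{sec:green}

We now replace $h$ by an independent variable. For $\omega,t\in\C$ put
\[
\varphi_\ell^t=\theta_\ell+t\,p_\ell\,\varphi_\ell,\qquad E_\ell(\omega,t)=\frac{(\varphi_\ell^t)'(R)}{\varphi_\ell^t(R)}-\frac1R,\qquad E(\omega,t)=\sum_\ell E_\ell(\omega,t)P_\ell.
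\]
For $t=h(\omega)$ this is the exterior Dirichlet-to-Neumann map of the atmosphere; compare \cite{BFP}. By Lemma~\ref{lem:radial}(iii) and Cauchy's estimate in $r$,
\begin{equation}\label{eq:asympt}
r^\ell\varphi_\ell^t(r)\to1,\qquad E_\ell(\omega,t)+\frac{\ell+1}R\to0\qquad(\ell\to\infty),
\end{equation}
locally uniformly in all variables. Let $\tau$ be the trace on $\Sigma$. Define an operator $A(\omega,t)$ from $H^1(B_R)$ to its antidual by
\[
\langle A\psi,\phi\rangle=\int_{B_R}\Bigl(\nabla\psi\cdot\nabla\overline\phi+i\omega a\cdot(\psi\nabla\overline\phi-\overline\phi\nabla\psi)+v_\omega\psi\overline\phi\Bigr)dx-\langle E(\omega,t)\tau\psi,\tau\phi\rangle.
\]
By restriction of test functions, $\cF$ is a closed subspace of this antidual. The radiation problem for $f\in\cF$ is equivalent to $A(\omega,h(\omega))\psi=f$. We extend $\gamma$ and $Q$ holomorphically to a neighborhood of $\R_+$, and keep $\omega$ in this neighborhood.

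\begin{lemma}\label{lem:green}
There is an open set $\cO\subset\C^2$, containing $(\omega,h(\omega))$ for every $\omega>0$, on which no $\varphi_\ell^t(R)$ vanishes and $\cG=A^{-1}$ exists and is holomorphic. For $\omega>0$ the Dirichlet problem for $L_\omega$ in $B_R$ is uniquely solvable. If $\Lambda_\omega$ is its Dirichlet-to-Neumann map and $(\omega,t)\in\cO$, then
\begin{equation}\label{eq:T}
\cT(\omega,t):=\tau\cG(\omega,t)\tau^*=\bigl(\Lambda_\omega-E(\omega,t)\bigr)^{-1}\colon H^{-1/2}(\Sigma)\to H^{1/2}(\Sigma).
\end{equation}
\end{lemma}

\begin{proof}
Let $\omega>0$ and $t=h(\omega)$. If $\omega\le\omega_c$, then $\varphi_\ell^t>0$ by \eqref{eq:integral} and Lemma~\ref{lem:radial}(ii). If $\omega>\omega_c$, then $\Im\bigl(\overline{\varphi_\ell^t}(\varphi_\ell^t)'\bigr)=(2\ell+1)p_\ell\Im h>0$. In both cases $\varphi_\ell^t(R)\ne0$ and $\Im E_\ell\ge0$. By \eqref{eq:asympt}, in a neighborhood of $(\omega,t)$ no $\varphi_\ell^t(R)$ vanishes, and $A$ is holomorphic and a compact perturbation of a coercive operator. At $(\omega,t)$ itself,
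\begin{equation}\label{eq:diss}
\Im\langle A\psi,\psi\rangle\le-2\omega\int_{B_R}\frac\gamma{c^2}|\psi|^2dx.
\end{equation}
So a solution of $A\psi=0$ vanishes on a ball. It belongs to $H^2_{\rm loc}(B_R)$ and satisfies $|\Delta\psi|\le K(|\psi|+|\nabla\psi|)$, so it vanishes identically by unique continuation \cite[Theorem 17.2.6]{Hormander}. Thus $A$ is invertible at $(\omega,t)$ and nearby.

The same argument applies to the Dirichlet problem. Finally, $A\psi=\tau^*f$ holds if and only if $L_\omega\psi=0$ in $B_R$ and $(\Lambda_\omega-E)\tau\psi=f$. This gives \eqref{eq:T}.
\end{proof}

Let $\cK(\omega,t)\colon\cF\to L^2(\Sigma)$ be the restriction of $\tau\cG(\omega,t)$, and regard $Q_\omega$ as an operator $H^1(B_{R_a})\to\cF$. For $(\omega,s),(\overline\omega,\overline t)\in\cO$ define
\begin{equation}\label{eq:C}
\cC(\omega,s,t)=\cK(\omega,s)\,Q_\omega\,\cK(\overline\omega,\overline t)^*,\qquad\text{so that}\qquad C_\omega=\cC\bigl(\omega,h(\omega),\overline{h(\omega)}\bigr)\quad(\omega>0).
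\end{equation}
We identify such operators with their kernels.

\begin{lemma}\label{lem:kernel}
\textup{(i)} The kernel $\cC(x,y;\omega,s,t)$ is holomorphic in $(\omega,s,t)$. Together with its derivatives in $s$ and $t$, it is real-analytic on $\Sigma\times\Sigma$.

\textup{(ii)} If $\omega>0$, $t\in\R$ and $(\omega,t)\in\cO$, then $\cC(\omega,t,t)$ is non-negative and injective, and $\cC(x,x;\omega,t,t)>0$ for all $x\in\Sigma$.
\end{lemma}

\begin{proof}
Let $\psi=\cG(\omega,t)f$ with $f\in\cF$. For $R_a<r<R$, a coefficient of degree $\ell$ of $r\psi$ solves \eqref{eq:radial}. By the boundary condition on $\Sigma$ it is a multiple of $\varphi_\ell^t$. Comparing its values at $R$ and $R_a$ by means of \eqref{eq:asympt}, we get
\begin{equation}\label{eq:decay}
\|P_\ell\cK(\omega,t)\|\le K\varrho^\ell,\qquad\varrho=R_a/R<1,
\end{equation}
locally uniformly on $\cO$. Hence $\|P_\ell\cC P_{\ell'}\|\le K\varrho^{\ell+\ell'}$, and the same holds for derivatives by Cauchy's estimate. Exponential decay of spherical harmonic coefficients implies real-analyticity, so (i) follows.

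Let $m$ be a finite complex measure on $\Sigma$. By \eqref{eq:decay} there is $w\in H^1(B_{R_a})$ with $\langle f,w\rangle=\int\cK f\,d\overline m$ for all $f\in\cF$. Taking $f=L_\omega\phi$ with $\phi\in C_c^\infty(B_{R_a})$, for which $\cK f=0$, we see that $L_\omega^*w=0$. Next, choose a smooth function $\chi(r)$ equal to $0$ for $r\le R_a/2$ and to $1$ for $r\ge R_a$, and put
\begin{equation}\label{eq:Psi}
\Psi_{\ell n}(x)=\chi(|x|)\,|x|^{-1}\varphi_\ell^t(|x|)\,Y_\ell^n(x/|x|),\qquad|n|\le\ell.
\end{equation}
Then $A\Psi_{\ell n}=L_\omega\Psi_{\ell n}\in\cF$, and $\cK A\Psi_{\ell n}$ is a non-zero multiple of $Y_\ell^n$. So $w=0$ only if $m=0$. By (S2), $Q_\omega(w,w)>0$ for $m\ne0$. Taking for $m$ an $L^2$ density or a point mass gives (ii).
\end{proof}

\subsection{Extracting new data from the cutoff singularity}\label{sec:free}

This subsection contains the main step. It says that $\omega$, $h$ and $\overline h$ satisfy no analytic relation at the cutoff, apart from $h=\overline h$ below it.

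\begin{lemma}\label{lem:indep}
Let $F(\omega,s,t)$ be holomorphic near $(\omega_c,0,0)$. Suppose that $F(\omega,h(\omega),\overline{h(\omega)})=0$ along a sequence of real $\omega\ne\omega_c$ tending to $\omega_c$. Then $F(\omega,t,t)=0$ near $(\omega_c,0)$. If the sequence lies above $\omega_c$, then $F=0$ near $(\omega_c,0,0)$.
\end{lemma}

\begin{proof}
Use $z=\nu^{-2}=1-\omega^2/\omega_c^2$ as a local coordinate. On the two sides of the cutoff, $\nu\to\infty$ along the rays $\arg\nu=0$ and $\arg\nu=\pi/2$. Stirling's expansion \cite[(5.11.2)]{NIST} is valid on both rays, and shows that $h$ and $\overline h$ have the same asymptotic series
\begin{equation}\label{eq:stirling}
\widehat h(z)=-\sum_{n\ge1}\frac{\mathsf B_{2n}}{2n}\,z^n,
\end{equation}
where $\mathsf B_{2n}$ are the Bernoulli numbers. Since $|\mathsf B_{2n}|\ge2(2n)!(2\pi)^{-2n}$, this series has radius of convergence zero.

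Put $P(z,t)=F(\omega,t,t)$. The function $F(\omega,h,\overline h)$ has the asymptotic series $P(z,\widehat h(z))$ and vanishes along a sequence $z\to0$. Hence $P(z,\widehat h)=0$ as a formal power series. We show that if $P\ne0$, then $\widehat h$ converges. This is a special case of Artin's theorem \cite{Artin}, with the following standard proof.

By Taylor's formula, not all of the series $\partial_t^jP(z,\widehat h)$ vanish. Replacing $P$ by one of its derivatives, we may assume that $P(z,\widehat h)=0$ and that $\partial_tP(z,\widehat h)$ has finite order $n$ at $z=0$. Write $\widehat h=h_0+z^{n+1}\widehat\zeta$, where $h_0$ is a polynomial and $\widehat\zeta(0)=0$. Then $\partial_tP(z,h_0)=z^nb(z)$ with $b(0)\ne0$, and
\[
P(z,h_0+z^{n+1}\zeta)=P(z,h_0)+z^{2n+1}\bigl(b(z)\zeta+z\zeta^2b_2(z,\zeta)\bigr)
\]
with $b,b_2$ holomorphic near the origin. Substituting $\zeta=\widehat\zeta$ shows that $P(z,h_0)=z^{2n+2}b_0(z)$ with $b_0$ holomorphic, and that $\widehat\zeta$ solves $zb_0+b\zeta+z\zeta^2b_2=0$. This equation has only one formal solution vanishing at $z=0$, and it converges by the implicit function theorem. This contradiction proves $P=0$.

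Suppose finally that the sequence lies above $\omega_c$ and that $F\ne0$. Write $F=(s-t)^jF_1$ with $F_1(\omega,t,t)\not\equiv0$. Since $\Im h>0$, the function $F_1$ also vanishes along the sequence. This contradicts the first part.
\end{proof}

Now take two models as in Theorem~\ref{thm:main}. Choose $\varepsilon>0$ such that the bidisc $|\omega-\omega_c|<\varepsilon$, $|t|<\varepsilon$ lies in the set $\cO$ of both models. Put
\[
J=(\omega_c,\omega_c+\varepsilon),\qquad g=g_1/g_2.
\]

\begin{lemma}\label{lem:newdata}
Let $\omega\in J$. In case \textup{(A)}, for every $t\in(-\varepsilon,\varepsilon)$ there is $\mu(t)>0$ such that
\begin{equation}\label{eq:A}
g(x,\omega)\,\cC_1(x,y;\omega,t,t)\,\overline{g(y,\omega)}=\mu(t)\,\cC_2(x,y;\omega,t,t),\qquad x,y\in\Sigma_0.
\end{equation}
In case \textup{(B)}, for all $|s|,|t|<\varepsilon$ and $x,y\in\Sigma_0$,
\begin{equation}\label{eq:B}
g(x,\omega)\,\cC_1(x,y;\omega,s,t)\,\overline{g(y,\omega)}-\cC_2(x,y;\omega,s,t)=\frac{(N_2-N_1)(x,y,\omega)}{g_2(x,\omega)\overline{g_2(y,\omega)}}.
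\end{equation}
\end{lemma}

\begin{proof}
Let $\cM_j(x,y)=g_j(x,\omega)\,\cC_j(x,y;\omega,s,t)\,\overline{g_j(y,\overline\omega)}$. Fix $x_0,x,y\in\Sigma_0$ and define
\[
F(\omega,s,t)=\begin{cases}\cM_1(x,y)\cM_2(x_0,x_0)-\cM_2(x,y)\cM_1(x_0,x_0)&\text{in case (A)},\\
\cM_1(x,y)-\cM_2(x,y)+(N_1-N_2)(x,y,\omega)&\text{in case (B)}.\end{cases}
\]
By \eqref{eq:data} and \eqref{eq:C}, the function $F(\omega,h,\overline h)$ vanishes on $\Omega$. It is real-analytic on $(0,\omega_c)$ and on $(\omega_c,\infty)$. The set $\Omega$ accumulates either at $\omega_c$ or at a point of one of these intervals, and in the second case the function vanishes on that whole interval. So Lemma~\ref{lem:indep} applies, in case (B) with a sequence above $\omega_c$. By analyticity its conclusion extends to all $\omega\in J$ and $|s|,|t|<\varepsilon$. This gives \eqref{eq:B} in case (B). In case (A) it gives \eqref{eq:A}, because $\cM_j(x_0,x_0)>0$ for real $s=t$ by Lemma~\ref{lem:kernel}(ii).
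\end{proof}

\subsection{Eliminating the sources}\label{sec:elim}

Our next aim is an identity that contains neither $Q_1$ nor $Q_2$. Fix $\omega\in J$ and omit it from the notation. Since $\lambda>0$, all $p_\ell$ are positive. Define
\[
d_\ell=\frac{(2\ell+1)p_\ell}{\theta_\ell(R)^2},\qquad D=\sum_\ell d_\ell P_\ell,\qquad\widetilde D=\sum_\ell\frac{p_\ell\varphi_\ell(R)}{\theta_\ell(R)}P_\ell.
\]
These operators do not depend on the model. By Lemma~\ref{lem:radial} they are compact and self-adjoint on $L^2(\Sigma)$, the operator $D$ is positive and injective, and $\widetilde DD^{-1/2}$ is bounded. The Wronskian relation gives
\[
E(t)-E(0)=tD(I+t\widetilde D)^{-1}.
\]
Put $T_j=\cT_j(0)$ and $\cC_j^0=\cC_j(0,0)$. The resolvent identity reads $\cK_j(t)=\cK_j(0)+T_j\bigl(E(t)-E(0)\bigr)\cK_j(t)$. Hence, for small $s$ and $t$,
\begin{equation}\label{eq:W}
\cC_j(s,t)=W_j(s)\,\cC_j^0\,W_j(\overline t)^*,\qquad W_j(t)=(I+t\widetilde D)\bigl(I+t(\widetilde D-T_jD)\bigr)^{-1}.
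\end{equation}
Note that $W_j(0)=I$ and $W_j'(0)=T_jD$.

The operator $W_j(t)-I$ is compact, and $W_j^{\pm1}$ are meromorphic on $\C$ by the analytic Fredholm theorem. We claim that
\begin{equation}\label{eq:Wbound}
\|W_j(t)^{\pm1}\|\le K\,\frac{(1+|t|)^3}{\Im t},\qquad\Im t>0.
\end{equation}
For $W_j^{-1}$ this follows from $\|(I+t\widetilde D)^{-1}\|\le|t|/\Im t$. For $W_j$, observe that $E(0)$ is self-adjoint, so \eqref{eq:diss} holds for $A_j(0)$ and gives $\Im\langle T_jf,f\rangle\ge0$. Write $\widetilde D-T_jD=VD^{1/2}$ with the bounded operator $V=\widetilde DD^{-1/2}-T_jD^{1/2}$. Then $D^{1/2}V=\widetilde D-D^{1/2}T_jD^{1/2}$ has non-positive imaginary part, so $\|(t^{-1}+D^{1/2}V)^{-1}\|\le|t|^2/\Im t$. The claim now follows from
\[
(I+tVD^{1/2})^{-1}=I-V(t^{-1}+D^{1/2}V)^{-1}D^{1/2}.
\]

We need two general lemmas. The first lets us pass from the patch to the sphere.

\begin{lemma}\label{lem:extend}
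Let $X_1,X_2$ be real-analytic on $\Sigma\times\Sigma$, with $X_j(x,\cdot)\not\equiv0$ for every $x\in\Sigma$. Let $g\colon\Sigma_0\to\C\setminus\{0\}$ satisfy $g(x)X_1(x,y)\overline{g(y)}=X_2(x,y)$ on $\Sigma_0\times\Sigma_0$. Then $g$ extends to a nowhere vanishing real-analytic function on $\Sigma$.
\end{lemma}

\begin{proof}
For $y\in\Sigma_0$ put $\xi_y=X_1(\cdot,y)\overline{g(y)}$ and $\zeta_y=X_2(\cdot,y)$. By analyticity of $X_j$ in the second variable, neither family has a common zero on $\Sigma$. The identity $\xi_y\zeta_{y'}=\xi_{y'}\zeta_y$ holds on $\Sigma_0$, hence on $\Sigma$. So the quotients $\zeta_y/\xi_y$ define one real-analytic extension of $g$, and $\zeta_y=g\xi_y$ on $\Sigma$ for all $y\in\Sigma_0$. A zero of $g$ would be a common zero of the $\zeta_y$.
\end{proof}

The second is a variant of the uniqueness of spectral factorization; see \cite{RR} for the classical theory.

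\begin{lemma}\label{lem:factor}
Let $X$ be a bounded, non-negative, injective operator on an infinite-dimensional Hilbert space. Let $Z$ and $Z^{-1}$ be meromorphic operator functions on $\C$ such that $Z(0)=I$, $Z(t)-I$ is compact, and
\[
\|Z(t)^{\pm1}\|\le K(1+|t|)^6(\Im t)^{-2},\qquad\Im t>0.
\]
If $Z(t)XZ(t)^*$ is a positive multiple of $X$ for all small real $t$, then $Z\equiv I$.
\end{lemma}

\begin{proof}
Fix a small real $t$ and write $ZXZ^*=\mu X$. Let $\delta>0$. Outside the disc $|\zeta-1|<\delta$, the spectrum of $Z^*$ consists of finitely many eigenvalues of finite algebraic multiplicity. So there is $e\ne0$ with $\limsup_n\|Z^{*n}e\|^{1/n}\le1+\delta$. Since
\[
0<\mu^n\langle Xe,e\rangle=\langle XZ^{*n}e,Z^{*n}e\rangle,
\]
we get $\mu\le(1+\delta)^2$. Thus $\mu\le1$, and the same argument for $Z^{-1}$ gives $\mu=1$.

By analytic continuation,
\[
Y(t):=Z(t)X=X\bigl(Z(\overline t)^{-1}\bigr)^*
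\]
on $\C$. The first expression for $\Im t>0$ and the second for $\Im t<0$ give $\|Y(t)\|\le K(1+|t|)^6|\Im t|^{-2}$. For real $t$ away from the poles we have $\|Z(t)X^{1/2}\|^2=\|X\|$, so $\|Y(t)\|\le\|X\|$. Hence the meromorphic function $Y$ has no poles.

On the circle $|t|=r$ one has $|t^2-r^2|=2r|\Im t|$. The maximum principle applied to $(t^2-r^2)^2Y(t)$ therefore yields $\|Y(t)\|\le Kr^4$ for $|t|\le r/2$ and $r\ge1$. So $Y$ is a polynomial. It is bounded on $\R$, hence constant. Thus $Z(t)X=X$, and $X$ has dense range.
\end{proof}

\begin{lemma}\label{lem:intertwine}
In both cases \textup{(A)} and \textup{(B)}, the function $g$ extends to a nowhere vanishing real-analytic function on $\Sigma$, and the operator of multiplication by $g$ satisfies
\begin{equation}\label{eq:intertwine}
g\,T_1D=T_2D\,g.
\end{equation}
\end{lemma}

\begin{proof}
(A) By Lemma~\ref{lem:kernel} we may apply Lemma~\ref{lem:extend} to \eqref{eq:A} with $t=0$. Once $g$ is extended, \eqref{eq:A} holds on $\Sigma\times\Sigma$ by analyticity. Put
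\[
X=g\,\cC_1^0\,\overline g=\mu(0)\,\cC_2^0,\qquad Z(t)=W_2(t)^{-1}g\,W_1(t)\,g^{-1}.
\]
By \eqref{eq:A} and \eqref{eq:W}, $Z(t)XZ(t)^*=\mu(t)\mu(0)^{-1}X$ for small real $t$. In view of \eqref{eq:Wbound}, Lemma~\ref{lem:factor} gives $gW_1(t)=W_2(t)g$. Differentiation at $t=0$ gives \eqref{eq:intertwine}.

(B) By \eqref{eq:W},
\[
X_j:=\partial_t\cC_j(0,0)=\cC_j^0DT_j^*,\qquad\partial_s\partial_t\cC_j(0,0)=T_jDX_j.
\]
The operators $T_j$, $D$ and $\cC_j^0$ are injective. So $X_j$ has dense range, and $\overline{X_j(x,\cdot)}=T_jD\,\cC_j^0(\cdot,x)\ne0$ for every $x$ by Lemma~\ref{lem:kernel}(ii). The right-hand side of \eqref{eq:B} does not depend on $s,t$. Differentiating in $t$ and applying Lemma~\ref{lem:extend}, we obtain the extension of $g$. By analyticity, the derivatives $\partial_t$ and $\partial_s\partial_t$ of \eqref{eq:B} then give
\begin{equation}\label{eq:X}
gX_1\overline g=X_2,\qquad gT_1DX_1\overline g=T_2DX_2
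\end{equation}
on the whole sphere. Hence $gT_1D-T_2Dg$ vanishes on the dense range of $X_1\overline g$.
\end{proof}

\subsection{Recovering the Dirichlet-to-Neumann map}\label{sec:dtn}

The gain can be removed from \eqref{eq:intertwine} because the eigenvalues of $D$ decay faster than any exponential.

\begin{lemma}\label{lem:dtn}
For each $\omega\in J$ the function $g(\cdot,\omega)$ is constant, and $\Lambda_{1,\omega}=\Lambda_{2,\omega}$.
\end{lemma}

\begin{proof}
By \eqref{eq:T} and \eqref{eq:intertwine} we have $Dg=\mathcal BD$, where $\mathcal B=T_2^{-1}gT_1$ is bounded on $H^{-1/2}(\Sigma)$. Choose any orthonormal coordinates. Let $e_\ell$ be the positive multiple of $(x_1+ix_2)^\ell$ with unit norm in $L^2(\Sigma)$; it is a spherical harmonic of degree $\ell$. For fixed $n\ge1$,
\[
|\langle ge_{\ell+n},e_\ell\rangle|=\frac{d_{\ell+n}}{d_\ell}\,|\langle\mathcal Be_{\ell+n},e_\ell\rangle|\le K\frac{d_{\ell+n}}{d_\ell}\,\|e_{\ell+n}\|_{H^{-1/2}}\|e_\ell\|_{H^{1/2}}\le K\frac{d_{\ell+n}}{d_\ell}.
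\]
The right-hand side tends to zero as $\ell\to\infty$, because $p_{\ell+1}/p_\ell=O(\ell^{-2})$ and $R^\ell\theta_\ell(R)\to1$. On the other hand, the measures $|e_\ell|^2dS$ converge weakly to the uniform probability measure on the equator. Therefore
\[
\langle ge_{\ell+n},e_\ell\rangle\to\frac1{2\pi}\int_0^{2\pi}g(R\cos\phi,R\sin\phi,0)\,e^{in\phi}\,d\phi.
\]
So these integrals vanish for $n\ge1$. Reversing the $x_2$-axis shows that they vanish for $n\le-1$ too. Thus $g$ is constant on every great circle, hence on $\Sigma$. Now \eqref{eq:intertwine} gives $T_1=T_2$, and \eqref{eq:T} completes the proof.
\end{proof}

\subsection{Completion of the proofs}\label{sec:end}

We use two results of Krupchyk and Uhlmann \cite{KU}, which extend those of \cite{SU,Novikov88} to operators $(-i\nabla+\mathbf A)^2+V$ in $B_R$ with $\mathbf A\in L^\infty(B_R,\R^3)$ and $V\in L^\infty(B_R,\C)$.
\begin{enumerate}
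\item[(K1)] If two such operators have the same set of Cauchy data of $H^1$ solutions, then $\operatorname{curl}\mathbf A_1=\operatorname{curl}\mathbf A_2$ and $V_1=V_2$ \cite[Theorem 1.1]{KU}.
\item[(K2)] For one such operator and any $\xi\in\R^3$, there are $H^1$ solutions $w_n,w_n'$ with $w_n\overline{w_n'}\to e^{ix\cdot\xi}$ in $L^1(B_R)$. These are the complex geometrical optics solutions of \cite[Proposition 2.6]{KU}, chosen as in Section 3 there. Their phase corrections cancel because both have the same real $\mathbf A$.
\end{enumerate}
Our operator is $L_\omega=(-i\nabla+\omega a)^2+v_\omega-\omega^2|a|^2$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dtn} and (K1), the quantities $\operatorname{curl}a$ and $v_\omega-\omega^2|a|^2$ are the same for both media, for every $\omega\in J$. As in the tomography of moving fluids \cite{AN}, we separate real and imaginary parts and powers of $\omega$. The following are then also the same for both media:
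\begin{equation}\label{eq:invariants}
\rho^{1/2}\Delta\rho^{-1/2},\qquad c^{-2}+|a|^2,\qquad c^{-2}\gamma(\cdot,\omega)\quad(\omega\in J).
\end{equation}
The first shows that $\sigma=(\rho_1/\rho_2)^{1/2}$ solves $\nabla\cdot(\rho_1^{-1}\nabla\sigma)=0$ in $B_R$. Since $\sigma=1$ on $\Sigma$, we get $\rho_1=\rho_2=:\rho$.

The field $a_2-a_1$ is curl-free and vanishes outside $B_{R_a}$, so it is the gradient of a compactly supported Lipschitz function. Since $\nabla\cdot(\rho u_j)=0$,
\[
\int_{\R^3}\rho\,(u_2-u_1)\cdot(a_2-a_1)\,dx=0.
\]
We have $u_j=c_j^2a_j$, and $|a_2|^2-|a_1|^2=c_1^{-2}-c_2^{-2}$ by \eqref{eq:invariants}. Therefore
\[
(u_2-u_1)\cdot(a_2-a_1)=\frac{c_1^2+c_2^2}2\,|a_2-a_1|^2+\frac{(c_2^2-c_1^2)^2}{2c_1^2c_2^2}.
\]
It follows that $a_1=a_2$ and $c_1=c_2$, and so $u_1=u_2$. By \eqref{eq:invariants}, $\gamma_1=\gamma_2$ for $\omega\in J$, and by analyticity for all $\omega$.

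For $x,x'\in\Sigma_0$, the identity $g(x,\omega)=g(x',\omega)$ extends from $J$ to $\R_+$ in the same way. Finally, in case (B), the first identity in \eqref{eq:X} now reads $(|g|^2\cC_1^0-\cC_2^0)DT_1^*=0$. Since $DT_1^*$ has dense range, $|g|^2\cC_1^0=\cC_2^0$. Then \eqref{eq:B} with $s=t=0$ gives $N_1=N_2$ on $J$, hence on $\R_+$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:source}]
Fix $\omega\in\Omega$ and let $S$ be the difference of the two sides, extended by zero to $B_R$. By Theorem~\ref{thm:main} both models have the same operator $\cG=\cG(\omega,h(\omega))$, and the kernel of $\tau\cG S\cG^*\tau^*$ vanishes on $\Sigma_0\times\Sigma_0$. By Lemma~\ref{lem:kernel}(i) it vanishes on $\Sigma\times\Sigma$. Hence $\int Sw\overline{w'}\,dx=0$ for all $w,w'\in\cG^*\tau^*H^{-1/2}(\Sigma)$. This space contains every solution $w\in H^1(B_R)$ of $L_\omega^*w=0$, because $A^*w$ annihilates $H^1_0(B_R)$. Applying (K2) to $L_\omega^*$ gives $\widehat S=0$.
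\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:imG}]
For each medium let $Q$ be given by \eqref{eq:uncorr} with $S=2\omega\gamma/c^2$. It is admissible by Remark~\ref{rem:sources}. Define
\[
\cC'(\omega,s,t)=\cC(\omega,s,t)+\frac1{2i}\,\cT(\omega,s)\bigl(E(\omega,s)-E(\omega,t)\bigr)\cT(\overline\omega,\overline t)^*,
\]
where $\cT=\tau\cG\tau^*$ on $\cO$. The identity $\cG-\cG^*=\cG(A^*-A)\cG^*$ shows that $\Im G_\omega=\cC'(\omega,h,\overline h)$ on $\Sigma\times\Sigma$.

The argument for \eqref{eq:decay} gives $\|P_\ell\cT P_m\|\le K\varrho^\ell$ for $\ell\ne m$. So $\|P_\ell\cT P_m\|\le K\varrho^{\ell-m}$ for all $\ell,m$. By Lemma~\ref{lem:radial}(iii),
\[
E_m(\omega,s)-E_m(\omega,t)=\frac{(2m+1)p_m\,(s-t)}{\varphi_m^s(R)\varphi_m^t(R)}=O(\varrho^{3m}).
\]
Hence $\|P_\ell\cC'P_{\ell'}\|\le K\varrho^{\ell+\ell'}$, and Lemma~\ref{lem:kernel}(i) holds for $\cC'$. We may therefore repeat the proof of Lemma~\ref{lem:newdata} in case (A), with $\cC'$ in place of $\cC$ and $g_1=g_2=1$. Since $\cC'=\cC$ for $s=t$, this yields \eqref{eq:A}. The rest of the proof of Theorem~\ref{thm:main} in case (A) uses the data only through \eqref{eq:A}.
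\end{proof}

\section{Non-uniqueness}\label{sec:non}

To prove Proposition~\ref{prop:sharp}, we prescribe the random wave field and compute the source that produces it in each medium.

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
With $\Psi_{\ell n}$ from \eqref{eq:Psi}, put $f_{j,\ell n}=L_{j,\omega}\Psi_{\ell n}/\ell!$. These functions vanish outside $B_{R_a}$. By \eqref{eq:asympt} they form a square-summable sequence in $L^2(B_{R_a})$, which depends holomorphically on $t\in\C$ and on $\omega$ near $\R_+$. Given a function $t=t(\omega)$, define
\[
Q_{j,\omega}(w,w')=\sum_{\ell,n}\overline{\langle f_{j,\ell n},w\rangle}\,\langle f_{j,\ell n},w'\rangle.
\]
This form is smooth, or real-analytic, wherever $t(\omega)$ is.

Let $\omega$ be such that $t(\omega)=h(\omega)$. Then $\Psi_{\ell n}/\ell!$ is the radiation solution for the source $f_{j,\ell n}$ in the medium $q_j$. Hence
\[
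C_{j,\omega}(x,y)=\sum_{\ell,n}(\ell!)^{-2}\,\Psi_{\ell n}(x)\overline{\Psi_{\ell n}(y)},
\]
which does not depend on $j$. To check (S2) at this frequency, suppose that $L_{j,\omega}^*w=0$ and $Q_{j,\omega}(w,w)=0$. Then $\langle A_j\psi,w\rangle=0$ for all $\psi\in H^1_0(B_{R_a})+\operatorname{span}\{\Psi_{\ell n}\}$. For any $f\in\cF$, the partial sums of the spherical harmonic expansion of $\cG_jf$ belong to this space and converge in $H^1(B_R)$. So $\langle f,w\rangle=0$ for all $f\in\cF$, that is, $w=0$.

For (i), let $t(\omega)$ be a polynomial that agrees with $h$ at the given frequencies $\omega_1,\dots,\omega_k$. Add $\prod_{m=1}^k(\omega-\omega_m)^2\int w\overline{w'}\,dx$ to both forms, so that (S2) also holds at the other frequencies.

For (ii), take $t=h$. This function is smooth at $\omega_c$, because the expansion \eqref{eq:stirling} holds in an open sector containing both rays and may be differentiated term by term.

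For (iii), we have $\alpha=\nu=0$ and $\kappa=-i\omega/c_0$. The outgoing solutions \eqref{eq:integral} are then entire in $\omega$, and $r^\ell\varphi_\ell^+\to1$ locally uniformly as before. With $\varphi_\ell^+$ in place of $\varphi_\ell^t$, the proof of Lemma~\ref{lem:green} and the construction above apply at every $\omega>0$, and the resulting forms are real-analytic.
\end{proof}

\section{Conclusion}

In the scalar solar model with an isothermal atmosphere, cross correlations on one patch and in one frequency band determine the three-dimensional sound speed, density, attenuation and flow. This remains true when the source covariance and the gain are unknown, and, above the cutoff, in the presence of an unknown background. For uncorrelated sources the source strength is determined as well. The reason is that the response of the atmosphere is singular at the cutoff frequency, while the source covariance is not.

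The result concerns exact data and an exactly known atmosphere. Its proof uses analytic continuation in space and frequency and gives no stability estimate. Proposition~\ref{prop:sharp} shows that a reconstruction from finitely many frequencies must rely on further a priori information about the sources.

\end{document}
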